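\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[superscript]{cite}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proc}{Procedure}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\logit}{\mathrm{logit}}

\title{Proximal Causal Inference with One Binary Negative Control Outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal causal inference (PCI) corrects for unmeasured confounding using two proxies, each ordinarily required to be at least as rich as the confounder. We show that the negative control outcome (NCO) can instead be a single binary variable, whatever the dimension of the confounder. We assume that treatment is logistic in the confounder, and that the confounder is measured with additive errors whose distribution is unknown and may differ between treatment groups. The outcome model is unrestricted. The average treatment effect is then identified, for all error and outcome distributions, if and only if a certain observable function has no period. This condition holds for every bounded confounder when the NCO is logistic with almost any coefficients. It also holds for smooth confounder distributions with tails lighter or heavier than Gaussian, while for Gaussian confounders the usual dimension requirement remains. We give a two-stage estimator which (i) involves no integral equation, smoothing or location-shift assumption, (ii) is root-$n$ consistent and asymptotically normal, and (iii) extends to time-varying treatments and dependent censoring.
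\end{abstract}

\section{Introduction}
Adjustment for measured covariates removes confounding only if those covariates capture the common causes of treatment and outcome. In clinical data they seldom do. A panel of laboratory values, for instance, is a noisy record of a physiological state with many components, and the joint distribution of its errors is rarely known. Negative controls have long been used to detect the resulting bias \cite{lipsitch}. Proximal causal inference (PCI) uses them to remove it, by combining a treatment confounding proxy $Z$ with a negative control outcome (NCO) $W$ \cite{kuroki,miao,tchetgen,cui}.

The price is a completeness condition, under which both proxies must be about as rich as the unmeasured confounder $U$. Noisy measurements of $U$ are often plentiful. Outcomes known to be unaffected by treatment are scarce, and many are binary. The problem is worse in longitudinal studies, where the relevant confounder is an entire history and one must solve nested integral equations \cite{ying}.

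Liu et al.\ (2024) avoid integral equations by assuming generalized linear models for the outcomes and a location-shift model for $U$ \cite{liu}. Their two-stage regression accommodates a binary NCO when $U$ is scalar, but it needs at least $d+1$ NCO categories when $U$ has dimension $d$. It excludes interactions between treatment and $U$, and censored outcomes are left for future work. Song et al.\ (2026) adapt the approach to Cox models with rare events \cite{song}. Other recent proposals require a held-out proxy that is complete for the outcome regression \cite{jung}, or a known error mechanism \cite{vollmer}.

In this paper, we show that one binary NCO can be enough in every dimension. We place the structure on the treatment side: treatment is logistic in $U$, and $Z$ measures $U$ with additive error. The law of $U$ among the treated is then an exponential tilt of its law among the untreated. Weighting subjects by $e^{s'Z}$ produces any desired tilt of $U$, although neither $U$ nor the error distribution is observed. The weighted prevalence of the NCO is therefore the same function of $s$ in both treatment groups, up to a translation, and that translation is the vector of confounder effects on treatment. We prove that periodicity of this function is the only obstruction to identification. We then show that periodicity is exceptional.

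Several ingredients are known. Exponential weights for a logistic propensity score with error-prone covariates appear in McCaffrey et al.\ (2013), where the error distribution is taken as known \cite{mccaffrey}. The cancellation of an unknown error moment generating function underlies the logistic regression methods of Buzas (1997) and Huang and Wang (2001), which use instruments or replicates for the mismeasured covariates \cite{buzas,huang}. Identification through non-Gaussianity goes back to Reiers{\o}l (1950) \cite{reiersol,benmoshe}. The closest result of that kind, due to Tramontano et al.\ (2025), uses one proxy for several confounders in a fully linear model with independent non-Gaussian components \cite{tramontano}. Bounded support has also been used for deconvolution with unknown noise, at nonparametric rates \cite{gassiat}. To our knowledge, the period criterion and the sufficiency of one binary NCO are new. They allow dependent confounders, dependent errors and an arbitrary outcome.

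Section \ref{sec:method} gives the identification results and the estimator, followed by extensions to time-varying treatments and conditional odds ratios. Section \ref{sec:ill} works through two examples. Proofs are in the Appendix.

\section{Methodology}\label{sec:method}
\subsection{Notation and Causal Structure}
We observe $n$ independent copies of $(Y,A,Z,W)$. The treatment $A$ and the NCO $W$ are binary. The proxy $Z$ and the unmeasured confounder $U$ take values in $\R^d$. Let $Y_a$ be the potential outcome under treatment $a$, so that $Y=Y_A$. Our target is $\psi=E[Y_1-Y_0]$. Measured covariates are suppressed; they may be stratified on, or included as coordinates of $U$ that have zero error.

\begin{assumption}\label{as1}\leavevmode
\begin{enumerate}[(i)]
\item $Y_a\indep A\mid U$ for $a=0,1$, and $W\indep A\mid U$.
\item $Z=U+\epsilon$, where $\epsilon\indep(U,W,Y)\mid A$.
\item $\logit\Pr(A=1\mid U)=\gamma_0+\gamma'U$.
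\item $E[e^{s'U}]<\infty$ for all $s\in\R^d$, $U$ is not concentrated on a hyperplane, and $E[Y_a^4]<\infty$.
\end{enumerate}
\end{assumption}

Parts (i) and (ii) imply the usual proxy conditions $Z\indep Y\mid A,U$ and $W\indep(A,Z)\mid U$. The coordinates of $\epsilon$ may be dependent and need not have mean zero. Their joint law may differ arbitrarily between treatment groups. An unknown invertible loading matrix in (ii) is absorbed by redefining $U$. The NCO may affect $Y$, and treatment may interact with $U$ in any way.

Write $p=\Pr(A=1)$, $w(u)=\Pr(W=1\mid U=u)$ and $m_a(u)=E[Y_a\mid U=u]$. Let $\mu$ be the law of $U$ given $A=0$, and define its exponential tilts by
\[
\mu_s(du)=\frac{e^{s'u}\,\mu(du)}{\int e^{s'x}\,\mu(dx)},\qquad s\in\R^d .
\]
By (iii), the law of $U$ given $A=1$ is $\mu_\gamma$. This relation takes the place of the location shift in Liu et al.

\subsection{Identification}
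Consider the weighted means
\begin{equation}\label{eq:GH}
G_a(s)=\frac{E[We^{s'Z}\mid A=a]}{E[e^{s'Z}\mid A=a]},\qquad
H_a(s)=\frac{E[Ye^{s'Z}\mid A=a]}{E[e^{s'Z}\mid A=a]} .
\end{equation}
In each ratio the factor $E[e^{s'\epsilon}\mid A=a]$ cancels, which leaves
\begin{equation}\label{eq:tilt}
G_a(s)=\int w\,d\mu_{s+a\gamma},\qquad H_a(s)=\int m_a\,d\mu_{s+a\gamma}.
\end{equation}
If $\epsilon$ lacks exponential moments, we take \eqref{eq:tilt} as the definition. The Appendix shows that these functions are still determined by the observed law. It follows from \eqref{eq:tilt} that
\begin{align}
G_1(s)&=G_0(s+\gamma)\quad\text{for all }s,\label{eq:shift}\\
\psi&=p\{H_1(0)-H_0(\gamma)\}+(1-p)\{H_1(-\gamma)-H_0(0)\}.\label{eq:psi}
\end{align}
The usual proximal balancing equation for $W$ is \eqref{eq:shift} at $s=0$. It is one equation in $d$ unknowns. The other values of $s$ supply the missing equations. Call $v\in\R^d$ a \emph{period} of $G_0$ if $G_0(s+v)=G_0(s)$ for all $s$.

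\begin{result}\label{res1}
Suppose that Assumption \ref{as1} holds.
\begin{enumerate}[(a)]
\item If $G_0$ has no nonzero period, then $\gamma$ is the unique solution of \eqref{eq:shift}, and $\psi$ is identified by \eqref{eq:psi}.
\item Suppose that $G_0$ has a period $v\ne0$ and that the outcomes are bounded. Let $\epsilon$ have law $\mu_{-v}$ among the untreated and $\mu_{\gamma+v}$ among the treated. Then the observed law also arises from a second model that satisfies Assumption \ref{as1} with slope $\gamma+v$. For some bounded outcomes, the two models give different values of $\psi$.
\end{enumerate}
\end{result}

Thus, for a given law of $(U,A,W)$, the effect is identified for all error and outcome distributions exactly when $G_0$ has no nonzero period. This is a property of the observed law. Part (b) also shows that the NCO cannot be omitted: if $W$ is independent of $U$, every $v$ is a period.

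\subsection{When One Binary NCO Suffices}
We call $W$ \emph{relevant} if it is not independent of $U$. We call it \emph{single-index} if $w(u)=g(\alpha'u)$, where $\alpha\neq0$ and $g$ is continuous and strictly increasing. Logistic and probit NCOs are single-index, and $g$ need not be known. Conditionally on $U$, a single-index NCO responds to only one direction of the confounder. The following result shows that it can nevertheless correct for all $d$ directions.

\begin{result}\label{res2}
Under Assumption \ref{as1}, $G_0$ has no nonzero period in each of the following cases, for every $d$.
\begin{enumerate}[(a)]
\item $U$ is bounded, $W$ is single-index, and $\alpha'u$ attains its maximum over the support of $U$ at only one point. For any given support, the last condition holds for all $\alpha$ outside a set of Lebesgue measure zero.
\item $U$ is bounded, the boundary of the convex hull of its support contains no line segment, and $W$ is relevant.
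\item $\mu$ has density $e^{-\Phi}$ on $\R^d$, where $\Phi\in C^2$ has a positive definite Hessian whose smallest eigenvalue tends to infinity as $|u|\to\infty$, and $W$ is relevant.
\item $\mu$ has density $e^{-\Phi}$ on $\R^d$, where $\Phi\in C^2$ has a Hessian that tends to zero as $|u|\to\infty$, and $W$ is single-index.
\end{enumerate}
In contrast, if $\mu$ is Gaussian with covariance $\Sigma$, then $v$ is a period if and only if $w(u+\Sigma v)=w(u)$ almost everywhere.
\end{result}

Part (a) places no restriction on a bounded confounder, which may be discrete, continuous or mixed. In (b) and (c), any association between $W$ and $U$ is enough. For Gaussian $\mu$, a single-index NCO leaves $d-1$ directions undetermined. Several such NCOs are free of a common nonzero period only if their loadings span $\R^d$, which is the familiar rank condition.

The mechanism is visible in the gradient
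\begin{equation}\label{eq:grad}
\nabla G_0(s)=\Cov_s\{w(U),U\},
\end{equation}
where the subscript denotes moments under $\mu_s$. Tilting a Gaussian law only translates it, so for a single-index NCO this covariance always points in the direction $\Sigma\alpha$. Tilting other laws changes their shape, and the covariance can turn. For bounded $U$, the proof shows that identification is equivalent to the vectors \eqref{eq:grad} spanning $\R^d$ as $s$ varies.

\subsection{Two-Stage Estimation}
Fix a compact set $\Gamma$ containing $\gamma$ in its interior. Fix also a probability measure $\Pi$ on $\R^d$ that has a density and bounded support. Let $n_a$ be the number of subjects with $A=a$.

\begin{proc}\label{proc1}\leavevmode
\begin{enumerate}
\item In each treatment group, compute the mean $\hat G_a(s)$ of $W$ with weights $e^{s'Z}$.
\item Perform the first-stage nonlinear least-squares fit
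\[
\hat\gamma\in\arg\min_{b\in\Gamma}\int\{\hat G_1(s)-\hat G_0(s+b)\}^2\,\Pi(ds).
\]
\item Give subject $i$ the weight
\[
1+\frac{n_1e^{\hat\gamma'Z_i}}{\sum_{j:A_j=0}e^{\hat\gamma'Z_j}}\ \ \text{if }A_i=0,
\qquad
1+\frac{n_0e^{-\hat\gamma'Z_i}}{\sum_{j:A_j=1}e^{-\hat\gamma'Z_j}}\ \ \text{if }A_i=1 .
\]
\item Perform the second-stage weighted linear regression $Y\sim A$, and take the coefficient of $A$ as $\hat\psi$.
\end{enumerate}
\end{proc}

The estimator is the sample version of \eqref{eq:psi}. The weights are positive and do not involve $Y$, so the same weights serve for continuous, count and binary outcomes. A log or logit link in the last step gives the marginal mean ratio or odds ratio.

\begin{result}\label{res3}
Suppose that Assumption \ref{as1} holds, that $E[e^{s'Z}]<\infty$ for all $s$, and that $G_0$ has no nonzero period. Then $\sqrt n(\hat\gamma-\gamma,\hat\psi-\psi)$ converges in distribution to a centered normal vector. The influence functions are given in \eqref{eq:ifg} and \eqref{eq:ifp}.
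\end{result}

No separate rank condition is needed, because the absence of periods implies it. Equation \eqref{eq:shift} also overidentifies $\gamma$, so the first-stage residuals provide a check on the model.

\subsection{Time-Varying Treatments and Censoring}
Consider decisions $A_1,\ldots,A_T$, unmeasured confounders $U_1,\ldots,U_T$ and a regime $\bar a=(a_1,\ldots,a_T)$. Overbars denote histories. Remaining uncensored may be counted as one of the decisions.

Let $R_t$ indicate that a subject has followed the regime before decision $t$ and is still alive, and let $I_t=R_t1(A_t=a_t)$. Thus $R_1=1$ and $R_{t+1}\le I_t$. The potential outcome $Y_{\bar a}$ equals $Y$ when $I_T=1$. It equals zero for a subject who dies while following the regime, so that $Y_{\bar a}(I_t-R_{t+1})=0$ for $t<T$. A survival indicator is an example.

\begin{assumption}\label{as2}
For each $t$ there is a binary NCO $W_t$, and the following hold.
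\begin{enumerate}[(i)]
\item Given $\bar U_t$ and $R_t=1$, we have $Y_{\bar a}\indep A_t$ and $W_t\indep A_t$.
\item $Z_t=U_t+\epsilon_t$, where $\bar\epsilon_T$ is independent of the confounders, treatments, survival indicators, NCOs and outcomes jointly.
\item $\logit\Pr(A_t\ne a_t\mid\bar U_t,R_t=1)=c_t+\gamma_t'\bar U_t$.
\item $\bar U_T$ and $\bar\epsilon_T$ have all exponential moments, $E[Y_{\bar a}^4]<\infty$, and $\Pr(I_T=1)>0$.
\end{enumerate}
\end{assumption}

Confounders may respond to earlier treatment, and errors may be serially dependent in any way. The same baseline variable may serve as every $W_t$. Pad each $\gamma_t$ with zeros to the length of $\bar Z=\bar Z_T$. For $B\subseteq\{1,\ldots,T\}$, put $\gamma_B=\sum_{t\in B}\gamma_t$.

\begin{result}\label{res4}
Suppose that Assumption \ref{as2} holds and that, for each $t$, the function
\[
s\mapsto E[I_tW_te^{s'\bar U_t}]\big/E[I_te^{s'\bar U_t}]
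\]
has no nonzero period. Then each $\gamma_t$ is identified, and
\begin{equation}\label{eq:long}
E[Y_{\bar a}]=\sum_{B\subseteq\{1,\ldots,T\}}\kappa_B\,E[I_TYe^{\gamma_B'\bar Z}].
\end{equation}
Here $\kappa_\emptyset=1$ and, for $t=\max B$ and $B^-=B\setminus\{t\}$,
\begin{equation}\label{eq:rec}
\kappa_B=\kappa_{B^-}\,\frac{E[(R_t-I_t)e^{\gamma_{B^-}'\bar Z}]}{E[I_te^{\gamma_B'\bar Z}]} .
\end{equation}
If each $\gamma_t$ is estimated as in Procedure \ref{proc1}, the sample version of \eqref{eq:long} is root-$n$ consistent and asymptotically normal.
\end{result}

Result \ref{res2} applies at each time point, with $\bar U_t$ in place of $U$. For example, suppose that the histories of subjects at risk have supports as in Result \ref{res2}(b). Then one baseline NCO that stays relevant identifies the effect of the whole treatment sequence.

\subsection{Conditional Odds Ratios}
Exchanging the roles of the variables gives a conditional odds ratio like that of Liu et al.\ without a location shift. In this subsection only, $W$ is a vector, and $Z$ and $Y$ are binary.

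\begin{result}\label{res5}
Let $W=U+\epsilon$, where $\epsilon\indep(U,A,Z,Y)$ and both $U$ and $\epsilon$ have all exponential moments. Suppose that
\[
\logit\Pr(Y=1\mid A,Z,U)=\beta_0+\beta_aA+\beta_u'U,
\]
and that $s\mapsto E[Ze^{s'U}\mid A=Y=0]/E[e^{s'U}\mid A=Y=0]$ has no nonzero period. Then $\beta_u$ is identified, and
\[
\beta_a=\log\frac{r_1}{r_0},\qquad\text{where } r_a=\frac{E[Y\mid A=a]}{E[(1-Y)e^{\beta_u'W}\mid A=a]} .
\]
\end{result}

\section{Illustration}\label{sec:ill}
Suppose first that $\mu$ is uniform on $[-1,1]^d$ and that $w(u)=1/2+\alpha'u$ with $\sum_j|\alpha_j|<1/2$. With $L(x)=\coth x-1/x$, we obtain
\[
G_0(s)=\frac12+\sum_{j=1}^d\alpha_jL(s_j).
\]
Balancing the NCO alone gives $G_0(\gamma)=E[W\mid A=1]$, which leaves a hypersurface of candidate slopes. Differentiating \eqref{eq:shift} at $s=0$ gives, when $\alpha_j\ne0$,
\[
\frac{\Cov(W,Z_j\mid A=1)}{\Cov(W,Z_j\mid A=0)}=3L'(\gamma_j).
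\]
The function $L'$ is even and strictly decreasing on $[0,\infty)$, so this ratio determines $|\gamma_j|$. The second derivative of \eqref{eq:shift} determines the sign. Procedure \ref{proc1} extracts this information without knowing $\mu$ or $w$. If $\alpha_j=0$, then $U_j$ is independent of $W$ and of the other coordinates within each group, and the $j$th coordinate vector is a period. Such loadings form the exceptional set in Result \ref{res2}(a).

Next, let $d\ge2$, and let $\mu$ have density proportional to
\[
\exp\{-(1+|u|^2)^{q/2}\},\qquad q>1 .
\]
Let $W$ be a logistic NCO with any nonzero loading vector. Result \ref{res2}(c) applies when $q>2$, and Result \ref{res2}(d) applies when $1<q<2$. The case $q=2$ is Gaussian. Within this family, one binary NCO therefore suffices if and only if $q\ne2$.

\section{Discussion}
We have shown that a multivariate confounder does not require an NCO of matching dimension. Under a logistic treatment model and additive measurement error, the exact requirement is the absence of a period. One binary variable meets it for every bounded confounder and almost every logistic loading vector. The resulting method consists of two regressions, and it allows treatment--confounder interactions, dependent censoring and time-varying treatment.

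Our assumptions are not nested in those of existing PCI methods. We need a proxy $Z$ with the dimension of $U$, errors that are independent of $U$ within treatment groups, and a correct logistic model for treatment. The longitudinal result further requires that the errors be independent of treatment. It therefore does not cover decisions driven by the recorded errors themselves.

The asymptotic results hold for a fixed distribution and fixed $d$. The information beyond the first equation comes from curvature in $G_0$, so precision can be poor when $d$ is large or when a single-index NCO is paired with a nearly Gaussian confounder. We have not derived the efficient choice of $\Pi$ or studied finite-sample performance. It also remains open whether, among all unbounded confounders, a Gaussian component is the only reason that a set of logistic NCOs of positive measure can fail.

\appendix
\section{Appendix}
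\subsection*{Appendix Outline}
Section \ref{app1} proves the identification criterion, and Section \ref{app2} verifies it in the cases of Result \ref{res2}. Section \ref{app3} derives the large-sample distribution of the estimator. Sections \ref{app4} and \ref{app5} treat the two extensions. We use three elementary facts.
\begin{enumerate}
\item[(F1)] Let $\nu$ have all exponential moments and let $f$ be bounded. If $\int f(u)e^{s'u}\nu(du)=0$ for all real $s$, then $f=0$ $\nu$-almost everywhere. This follows by analytic continuation and uniqueness of Fourier transforms.
\item[(F2)] A real-analytic function on $\R^d$ is determined by its Taylor coefficients at one point. If it vanishes on a set of positive Lebesgue measure, it vanishes everywhere.
\item[(F3)] If $\mu\{v'u>c\}>0$, then $\mu_{s+kv}\{v'u\le c\}\to0$ as $k\to\infty$. Indeed, choose $c'>c$ with $\mu\{v'u>c'\}>0$. The probability in question is at most $e^{-k(c'-c)}/\mu_s\{v'u>c'\}$.
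\end{enumerate}

\subsection{Proof of Result \ref{res1}}\label{app1}
\paragraph{The observable functions.}
By Assumption \ref{as1}(iv) and the Cauchy--Schwarz inequality, the Laplace transforms of $\mu$, $w\mu$ and $m_a\mu$ are entire functions on $\mathbb C^d$. The first is positive on $\R^d$. Hence the functions in \eqref{eq:tilt} extend holomorphically to a complex neighborhood of $\R^d$.

By (i), $E[W\mid U,A=a]=w(U)$ and $E[Y\mid U,A=a]=m_a(U)$. By (ii) and (iii), for real $t$,
\[
E[We^{it'Z}\mid A=a]=E[e^{it'\epsilon}\mid A=a]\int w(u)e^{it'u}\,\mu_{a\gamma}(du).
\]
The same identity holds with $(W,w)$ replaced by $(Y,m_a)$ or by $(1,1)$. Characteristic functions do not vanish near the origin. Therefore, for small $t$, the ratios in \eqref{eq:GH} at $s=it$ equal $G_a(it)$ and $H_a(it)$. These values determine the Taylor coefficients at zero. By (F2), the observed law determines $G_a$ and $H_a$ on all of $\R^d$.

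\paragraph{Part (a).}
Equation \eqref{eq:shift} is immediate from \eqref{eq:tilt}. By (i),
\[
E[Y_0\mid A=1]=\int m_0\,d\mu_\gamma=H_0(\gamma),\qquad
E[Y_1\mid A=0]=\int m_1\,d\mu=H_1(-\gamma).
\]
Also $H_a(0)=E[Y\mid A=a]$, so \eqref{eq:psi} holds. Suppose that another model satisfying Assumption \ref{as1} has the same observed law and slope $\gamma^*$. It has the same $G_a$ and $H_a$, so $G_0(s+\gamma)=G_0(s+\gamma^*)$ for all $s$. Thus $\gamma^*-\gamma$ is a period and must be zero. By \eqref{eq:psi}, the two models have the same $\psi$.

\paragraph{Part (b).}
Draw $A$ with $\Pr(A=1)=p$, and then draw
\[
(V_0,V_1)\sim\mu\otimes\mu_{-v}\ \text{ if }A=0,\qquad
(V_0,V_1)\sim\mu_{\gamma+v}\otimes\mu_\gamma\ \text{ if }A=1 .
\]
Given $A=a$ and $(V_0,V_1)$, draw $(W,Y)$ from its original conditional law given $A=a$ and $U=V_a$. Put $Z=V_0+V_1$. With $U=V_A$ and $\epsilon=V_{1-A}$, this is the original model with the stated error laws.

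Now regard $U^*=V_0+V_1$ as the confounder, measured with zero error. Parts (ii) and (iv) of Assumption \ref{as1} hold for $U^*$. The likelihood ratio of $(V_0,V_1)$ between the two groups is proportional to
\[
e^{(\gamma+v)'V_0}e^{(\gamma+v)'V_1}=e^{(\gamma+v)'U^*}.
\]
Hence (iii) holds with slope $\gamma+v$, and $(V_0,V_1)\indep A\mid U^*$. The latter gives
\[
\Pr(W=1\mid U^*,A=a)=E[w(V_a)\mid U^*,A=0],\qquad a=0,1 .
\]
Because $v$ is a period,
\[
E[\{w(V_0)-w(V_1)\}e^{s'U^*}\mid A=0]=\{G_0(s)-G_0(s-v)\}\,E[e^{s'U^*}\mid A=0]=0
\]
for all $s$. By (F1), the two conditional probabilities agree, so $W\indep A\mid U^*$.

Finally, for a subject with $A=a$, set $Y_a=Y$ and draw $Y_{1-a}$ from the law of $Y$ given $U^*$ and $A=1-a$. Then $Y_a\indep A\mid U^*$ for both values of $a$. The second model therefore satisfies Assumption \ref{as1}, and its effect is given by \eqref{eq:psi} with $\gamma+v$ in place of $\gamma$.

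To see that the effects can differ, take $Y_1=0$ and let $Y_0$ be binary with $m_0(u)=\mathrm{expit}(v'u)$. Then $H_1=0$, and $v'\nabla H_0(s)=\Cov_s\{\mathrm{expit}(v'U),v'U\}>0$ because $v'U$ is not constant. Thus $H_0(\gamma+v)>H_0(\gamma)$. \qed

\subsection{Proof of Result \ref{res2}}\label{app2}
Suppose that $v\ne0$ is a period. Then $\nabla G_0$ also has period $v$, so \eqref{eq:grad} gives
\begin{equation}\label{eq:key}
\nabla G_0(s)=\Cov_{s+kv}\{w(U),U\}\qquad\text{for all $s$ and all integers $k$.}
\end{equation}
The idea is to let $k\to\infty$. Since $0\le w\le1$, equation \eqref{eq:key} implies
\begin{equation}\label{eq:cs}
\{x'\nabla G_0(s)\}^2\le\Var_{s+kv}(x'U)\qquad\text{for all }x\in\R^d .
\end{equation}
If $G_0$ is constant, then $w$ is almost surely constant by (F1), so $W$ is not relevant.

\paragraph{Bounded confounders.}
Let $\mathcal U$ be the compact support of $U$, which is also the support of each $\mu_s$. By (F3), under $\mu_{s+kv}$ the variable $v'U$ converges in probability to $\max_{\mathcal U}v'u$. Its variance tends to zero, so \eqref{eq:cs} gives $v'\nabla G_0\equiv0$. Hence
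\begin{equation}\label{eq:line}
G_0(s+\lambda v)=G_0(s)\qquad\text{for all $s$ and all real $\lambda$.}
\end{equation}
Conversely, $v'\nabla G_0\equiv0$ makes $v$ a period. The periods thus form the orthogonal complement of the span of the vectors \eqref{eq:grad}.

\paragraph{Case (a).}
Let $u^*$ be the unique maximizer of $\alpha'u$ on $\mathcal U$. It is also the unique maximizer of the continuous function $w$ on $\mathcal U$. By (F3) and compactness, $U\to u^*$ in probability under $\mu_{k\alpha}$, so $G_0(k\alpha)\to w(u^*)$. Fix $\lambda\in\R$. By \eqref{eq:line},
\[
\int w\,d\mu_{k(\alpha+\lambda v)}=G_0(k\alpha)\to w(u^*)=\max_{\mathcal U}w .
\]
This forces $U\to u^*$ in probability under $\mu_{k(\alpha+\lambda v)}$ as well. By (F3), under the same laws $(\alpha+\lambda v)'U$ tends to its maximum over $\mathcal U$. Therefore
\[
(\alpha+\lambda v)'(u^*-u)\ge0\qquad\text{for all }u\in\mathcal U\text{ and all }\lambda\in\R .
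\]
Letting $\lambda\to\pm\infty$ gives $v'u=v'u^*$ on $\mathcal U$, which contradicts Assumption \ref{as1}(iv).

For the last assertion in (a), consider the support function $\alpha\mapsto\max_{\mathcal U}\alpha'u$. It is finite and convex, hence differentiable almost everywhere. Every maximizer is a subgradient, so the maximizer is unique at each point of differentiability.

\paragraph{Case (b).}
Two distinct maximizers of $v'u$ on $\mathcal U$ would span a segment in the boundary of the convex hull. So the maximizer is unique. By (F3), $\mu_{s+kv}$ concentrates at that point, and its covariance matrix tends to zero. Then \eqref{eq:cs} gives $\nabla G_0\equiv0$, which contradicts relevance.

\paragraph{Case (c).}
The Brascamp--Lieb inequality states that if $\nu$ has density $e^{-\Psi}$, where $\Psi\in C^2$ has a positive definite Hessian, then $\Var_\nu(f)\le\int\nabla f'(\nabla^2\Psi)^{-1}\nabla f\,d\nu$ for smooth square-integrable $f$ \cite{bl}. Tilting does not change the Hessian, so
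\[
\Var_{s+kv}(x'U)\le\int x'\{\nabla^2\Phi(u)\}^{-1}x\;\mu_{s+kv}(du).
\]
The integrand is bounded and vanishes at infinity. Since $\mu$ has full support, (F3) shows that $\mu_{s+kv}$ gives vanishing mass to every compact set. The integral therefore tends to zero. Again \eqref{eq:cs} gives $\nabla G_0\equiv0$, which contradicts relevance.

\paragraph{Case (d).}
Write $X=\alpha'U$, and let $E_k$ and $P_k$ refer to $\mu_{kv}$. Put $D_k=\alpha'\{\nabla\Phi(U)-kv\}$. The Hessian of $\Phi$ is bounded, so $\nabla\Phi$ grows at most linearly, and $\mu_{kv}$ has moments of all orders. Integration by parts gives
\[
E_k[D_k^2]=E_k[\alpha'\nabla^2\Phi(U)\alpha],\qquad |\alpha|^2E_k[\phi'(X)]=E_k[\phi(X)D_k]
\]
for every bounded smooth $\phi$ with bounded derivative. The first expression tends to zero by (F3), because the Hessian vanishes at infinity. Taking $\phi(x)=c\arctan(x/c)$ in the second identity yields
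\begin{equation}\label{eq:spread}
P_k(|X|\le c)\le\pi c\,|\alpha|^{-2}\,(E_k[D_k^2])^{1/2}\to0\qquad\text{for each }c>0 .
\end{equation}

By periodicity, $E_k[g(X)]=G_0(0)$ for all $k$. This number lies strictly between $\inf g$ and $\sup g$. Choose $c_0,\delta>0$ with $g(-c_0)\le G_0(0)-\delta$ and $g(c_0)\ge G_0(0)+\delta$. For $c\ge c_0$, since $0\le g\le1$,
\[
g(c_0)-P_k(X\le c)\le G_0(0)\le g(-c_0)+P_k(X\ge-c).
\]
With \eqref{eq:spread}, this shows that $P_k(X>c)$ and $P_k(X<-c)$ are both at least $\delta-o(1)$. Let $\tilde X$ be an independent copy of $X$. By \eqref{eq:key} and monotonicity of $g$,
\[
\alpha'\nabla G_0(0)=\tfrac12E_k[\{g(X)-g(\tilde X)\}(X-\tilde X)]\ge4c\delta\,P_k(X>c)P_k(X<-c).
\]
Letting $k\to\infty$ gives $\alpha'\nabla G_0(0)\ge4c\delta^3$ for every $c\ge c_0$. This is impossible, because the left side is finite.

\paragraph{Gaussian confounders.}
Here $\mu_{s+v}$ is the translate of $\mu_s$ by $\Sigma v$. Thus
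\[
G_0(s+v)-G_0(s)=\int\{w(u+\Sigma v)-w(u)\}\,\mu_s(du),
\]
and the claim follows from (F1). \qed

\subsection{Proof of Result \ref{res3}}\label{app3}
Let $\mathbb P_n$ denote the sample mean, and let $\hat H_a$ be the sample version of $H_a$. Define
\[
\xi_a(s)=\frac{1(A=a)e^{s'Z}\{W-G_a(s)\}}{E[1(A=a)e^{s'Z}]},\qquad
\zeta_a(s)=\frac{1(A=a)e^{s'Z}\{Y-H_a(s)\}}{E[1(A=a)e^{s'Z}]} .
\]
Consider the functions $1(A=a)Ve^{s'Z}$ for $V\in\{1,W,Y\}$, together with their first two derivatives in $s$. On any compact set they are Lipschitz in $s$, with square-integrable envelopes and Lipschitz constants. They therefore form Donsker classes (van der Vaart, Example 19.7) \cite{vdv}. The denominators above are bounded away from zero on compact sets.

It follows that $\hat G_a$, $\hat H_a$ and their first two derivatives converge in probability, uniformly on compact sets. Moreover, uniformly on compact sets,
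\[
\hat G_a(s)-G_a(s)=\mathbb P_n\xi_a(s)+o_p(n^{-1/2}),\qquad
\hat H_a(s)-H_a(s)=\mathbb P_n\zeta_a(s)+o_p(n^{-1/2}).
\]

The first-stage criterion converges uniformly on $\Gamma$ to the continuous function
\[
Q(b)=\int\{G_0(s+\gamma)-G_0(s+b)\}^2\,\Pi(ds).
\]
If $Q(b)=0$, then $b-\gamma$ is a period by (F2). So $\gamma$ is the unique minimizer, and $\hat\gamma$ is consistent. Next, let
\[
J=\int\nabla G_0(s+\gamma)\nabla G_0(s+\gamma)'\,\Pi(ds).
\]
If $v'Jv=0$, then $v'\nabla G_0\equiv0$ by (F2), so $v$ is a period. Hence $J$ is nonsingular.

With probability tending to one, $\hat\gamma$ is a zero of
\[
b\mapsto\int\nabla\hat G_0(s+b)\{\hat G_1(s)-\hat G_0(s+b)\}\,\Pi(ds).
\]
The Jacobian of this map converges to $-J$, uniformly on any sequence of neighborhoods shrinking to $\gamma$. A Taylor expansion gives $\hat\gamma-\gamma=\mathbb P_n\varphi_\gamma+o_p(n^{-1/2})$, where
\begin{equation}\label{eq:ifg}
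\varphi_\gamma=J^{-1}\int\nabla G_0(s+\gamma)\{\xi_1(s)-\xi_0(s+\gamma)\}\,\Pi(ds).
\end{equation}

The weights in Procedure \ref{proc1} sum to $n$ in each treatment group. Thus $\hat\psi$ equals \eqref{eq:psi} evaluated at $(n_1/n,\hat H_0,\hat H_1,\hat\gamma)$. A second expansion gives $\hat\psi-\psi=\mathbb P_n\varphi_\psi+o_p(n^{-1/2})$, where
\begin{align}
\varphi_\psi={}&(A-p)\{H_1(0)-H_0(\gamma)-H_1(-\gamma)+H_0(0)\}\notag\\
&+p\{\zeta_1(0)-\zeta_0(\gamma)\}+(1-p)\{\zeta_1(-\gamma)-\zeta_0(0)\}\notag\\
&-\{p\nabla H_0(\gamma)+(1-p)\nabla H_1(-\gamma)\}'\varphi_\gamma .\label{eq:ifp}
\end{align}
Both influence functions have mean zero and finite variance, and the central limit theorem completes the proof. \qed

\subsection{Proof of Result \ref{res4}}\label{app4}
Restrict attention to subjects with $R_t=1$. Take $1(A_t\ne a_t)$ as the treatment, $\bar U_t$ as the confounder, and $(\bar Z_t,W_t)$ as the proxies. The derivation of \eqref{eq:shift} applies, and the function in the statement is the corresponding $G_0$. Hence $\gamma_t$ is identified.

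Write $\bar U=\bar U_T$ and $O_t=\exp(c_t+\gamma_t'\bar U)$, which depends only on $\bar U_t$. By Assumption \ref{as2}(iii), $\Pr(A_t=a_t\mid\bar U_t,R_t=1)=(1+O_t)^{-1}$. For any function $h$ of $\bar U_t$ with all moments finite, parts (i) and (iii) give
\begin{align}
E[I_t(1+O_t)Y_{\bar a}h]&=E[R_tY_{\bar a}h],\label{eq:ipw}\\
E[I_tO_th]&=E[(R_t-I_t)h].\label{eq:flip}
\end{align}
Since $R_tY_{\bar a}=I_{t-1}Y_{\bar a}$ for $t\ge2$, we may apply \eqref{eq:ipw} for $t=T,\ldots,1$. This yields the standard inverse probability weighting formula \cite{msm}
\[
E[Y_{\bar a}]=E\Big[I_TY\prod_{t=1}^T(1+O_t)\Big]=\sum_BE\Big[I_TY\prod_{t\in B}O_t\Big].
\]
Define $\kappa_B=\exp(\sum_{t\in B}c_t)/E[e^{\gamma_B'\bar\epsilon_T}]$. By part (ii), for $V\in\{I_TY,\,I_t,\,R_t-I_t\}$,
\begin{equation}\label{eq:swap}
E\Big[V\prod_{r\in B}O_r\Big]=\kappa_B\,E[Ve^{\gamma_B'\bar Z}].
\end{equation}
Taking $V=I_TY$ proves \eqref{eq:long}. For $t=\max B$, use \eqref{eq:flip} with $h=\prod_{r\in B^-}O_r$, and apply \eqref{eq:swap} to each side. This proves \eqref{eq:rec}.

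Each $\hat\gamma_t$ is asymptotically linear by the argument of Section \ref{app3}. The sample version of \eqref{eq:long} is a smooth function of finitely many means of the type treated there, evaluated at sums of the $\hat\gamma_t$. The denominators have positive limits. Asymptotic normality follows by the delta method. \qed

\subsection{Proof of Result \ref{res5}}\label{app5}
Among the untreated, $Y$ is logistic in $U$ with slope $\beta_u$, we have $Z\indep Y\mid U$, and $W$ measures $U$ with independent error. Equation \eqref{eq:shift} therefore holds with $(Y,W,Z)$ in the roles of $(A,Z,W)$. The absence of periods identifies $\beta_u$. The logistic model then gives
\[
E[Y\mid A=a]=E[(1-Y)e^{\beta_0+\beta_aa+\beta_u'U}\mid A=a]
=\frac{e^{\beta_0+\beta_aa}}{E[e^{\beta_u'\epsilon}]}\,E[(1-Y)e^{\beta_u'W}\mid A=a].
\]
Hence $r_a=e^{\beta_0+\beta_aa}/E[e^{\beta_u'\epsilon}]$, and $r_1/r_0=e^{\beta_a}$. \qed

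\end{document}
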